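# Euclidean discs and the local square mean in the hyperbolic circle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biró proved that for $PSL_2(\mathbf Z)$ the error term of the hyperbolic circle problem, with the centre on the orbit, has local $L^2$-norm $O(X^{9/14+\epsilon})$. We give a short proof of this theorem, which also lowers the exponent to $5/8$. For matrices with a given lower left entry, the problem becomes one about Euclidean discs of equal radius. Plancherel's theorem then reduces it to counting close pairs of centres, and this is done with the divisor bound.

## 1. Introduction

**1.1. Statement of the main result.** The group $\Gamma=PSL_2(\mathbf Z)$ acts on the upper half plane $\mathbb H$, preserving the hyperbolic distance $\rho$ and the measure $d\mu_z=y^{-2}dx\,dy$. We write
$$u(z,w)=\frac{|z-w|^2}{4\,\mathrm{Im}\,z\,\mathrm{Im}\,w},$$
so that $4u+2=2\cosh\rho$. For $X>2$ we study the counting function
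$$N(z,X)=\#\{\gamma\in\Gamma:\ 4u(\gamma z,z)+2\le X\}.$$
Selberg proved that $N(z,X)-3X=O_z(X^{2/3})$, see [I], Theorem 12.1. Biró ([B2], Theorem 1.1) obtained the exponent $\frac9{14}+\epsilon$ in square mean over any compact subset of the standard fundamental domain. We prove his theorem in the following stronger form.

**THEOREM 1.1.** *For every compact set $\Omega\subset\mathbb H$ and every $\epsilon>0$,*
$$\left(\int_\Omega\big(N(z,X)-3X\big)^2d\mu_z\right)^{1/2}=O_{\Omega,\epsilon}\big(X^{\frac58+\epsilon}\big).$$

**REMARK 1.1.** Since $\frac58<\frac9{14}$, this contains the theorem of [B2]. In [B3] Biró reached an unspecified exponent below $\frac9{14}$ by assuming a conjecture of Linnik–Selberg type on Salié sums. Theorem 1.1 gives that conclusion unconditionally.

**REMARK 1.2.** The only earlier proof known to us is the one in [B2]. It expresses the square integral through class numbers of pairs of quadratic forms, bounds these class numbers, and estimates the accompanying special functions and their derivatives of high order in many ranges. We need none of these steps, and we assume no result of [B2]. From spectral theory we use only the pre-trace formula and the local Weyl bound, as in the proof of Selberg's estimate.

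**REMARK 1.3.** For a smooth local average of the error term itself, Petridis and Risager [P-R] have the exponent $\frac7{12}$, and Biró [B1] has $\frac58$ for every finite volume group. These results do not bound the square mean. When the centre and the orbit are independent, Chatzakos and Dimakis [C-D] obtain the exponent $\frac12+\epsilon$ for cocompact groups and almost all pairs of points. For pairs of Heegner points of different discriminants, [C-C-L-R] saves a power of $\log X$ over Selberg's bound. Neither result covers the diagonal case considered here.

**1.2. Outline of the proof.** The mean of $N(z,\cdot)$ over an interval of length about $X^{3/4}$ centred at $X$ is $3X+O(X^{5/8+\epsilon})$, by the pre-trace formula. It therefore suffices to bound the second differences
$$N(z,X+v)-2N(z,X)+N(z,X-v),\qquad 0\le v\le X^{3/4},$$
in $L^2(\Omega)$. This plan comes from [B2], where differences of high order are used. We also follow [B2] in discarding the nonhyperbolic elements and in grouping the traces by their distance from $\sqrt X$.

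The new step is to fix the lower left entry $c$ of $\gamma$ and use the variable $2cz$. The condition $4u(\gamma z,z)+2\le X$ then describes the difference of two Euclidean discs of radius $\sqrt{X-2}$, and only the centres depend on $\gamma$. So the Fourier transform of the sum over $\gamma$ is a Bessel function times an exponential sum over the centres. The second difference damps the low frequencies, and the decay of the Bessel function damps the high ones. The square mean of the exponential sum is bounded by the number of close pairs of centres. We count these pairs for all $c$ together, using the fact that $c$ divides the resultant of two quadratic polynomials.

The tools are classical. Fixing $c$ is the usual first step when lattice points are counted by Kloosterman sums, as in [Bo], although no such sums occur here. Averaging over the centre of a disc by Fourier analysis goes back to Kendall [K]. Lemma 2.2 is a standard ingredient of the double large sieve [B-I].

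**1.3. Structure of the paper.** Section 2 introduces the discs, and Section 3 counts the close pairs. Section 4 contains the spectral estimate and reduces the theorem to a bound for Fourier transforms, which is proved in Section 5.

We may assume that $X$ is large. Throughout,
$$R=\sqrt{X-2},\qquad H=R^{3/2},\qquad I=[R^2-H,\,R^2+H],$$
and $V$ denotes a number in $I$. Implied constants depend at most on $\Omega$ and $\epsilon$, unless indicated otherwise. The value of $\epsilon$ may change from line to line.

## 2. Euclidean discs and their Fourier transforms

In this section we describe the contribution of one matrix, and we record a mean value inequality.

**2.1. The discs.** For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ put $Q_\gamma(p,q)=cp^2+(d-a)pq-bq^2$. The definition of $u$ gives
$$4u(\gamma z,z)=\frac{|Q_\gamma(z,1)|^2}{(\mathrm{Im}\,z)^2}.\tag{2.1}$$
If $c\ne0$, we choose the sign of the matrix so that $c>0$, and we attach to $\gamma$ the numbers
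$$m=a-d,\qquad t=|a+d|,\qquad D=t^2-4=m^2+4bc,\qquad s=\sqrt{\max(V-D,0)}.$$
Note that $s$ depends only on $t$ and $V$. The numbers attached to a second element $\gamma'$ are written $c',m',t',D',s'$.

Let $\chi_{\gamma,V}$ be the characteristic function of $\{z\in\mathbb H:4u(\gamma z,z)\le V\}$. On $\mathbf C=\mathbf R^2$ define
$$G_{\gamma,V}(w)=\mathbf 1_{|w-m-is|^2\le V}-\mathbf 1_{|w-m+is|^2\le V}.$$

**LEMMA 2.1.** *If $c>0$, then $\chi_{\gamma,V}(z)=G_{\gamma,V}(2cz)$ for almost every $z\in\mathbb H$.*

*Proof.* Put $Z=2cz-m$. Then $4c\,Q_\gamma(z,1)=Z^2-D$, and (2.1) becomes
$$4u(\gamma z,z)=\frac{|Z^2-D|^2}{4(\mathrm{Im}\,Z)^2}=D+\left(\frac{|Z|^2-D}{2\,\mathrm{Im}\,Z}\right)^2.\tag{2.2}$$
If $V\le D$, both functions in the lemma vanish almost everywhere. If $V>D$, the condition $4u(\gamma z,z)\le V$ reads $\big||Z|^2-D\big|\le2s\,\mathrm{Im}\,Z$. Since $D+s^2=V$, this is the same as
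$$|Z-is|^2\le V\le|Z+is|^2.$$
As $|Z-is|\le|Z+is|$ on $\mathbb H$, the assertion follows. ∎

**2.2. Fourier transforms.** Write $\widehat G(\xi)=\int_{\mathbf R^2}G(w)e^{i\xi\cdot w}dw$, where $\xi=(\xi_1,\xi_2)$. The characteristic function of the disc $|w|^2\le V$ has the transform $B_V(\xi)=2\pi\sqrt V\,|\xi|^{-1}J_1(\sqrt V|\xi|)$. Hence
$$\widehat G_{\gamma,V}(\xi)=2i\,B_V(\xi)\sin(\xi_2s)\,e^{i\xi_1m}.\tag{2.3}$$
From $(xJ_1(x))'=xJ_0(x)$ and $J_0'=-J_1$ we get
$$\partial_VB_V(\xi)=\pi J_0(\sqrt V|\xi|),\qquad\partial_V^2B_V(\xi)=-\frac{\pi|\xi|}{2\sqrt V}J_1(\sqrt V|\xi|).$$
Both $J_0(x)$ and $J_1(x)$ are $O((1+x)^{-1/2})$ for $x\ge0$. So for all $\xi\neq0$,
$$\partial_V^jB_V(\xi)\ll R^{1/2}|\xi|^{-3/2}\big(|\xi|/R\big)^j\qquad(j=0,1,2),\tag{2.4}$$
$$\xi_2B_V(\xi)\ll R\,(1+R|\xi_2|)^{-1/2}.\tag{2.5}$$

**LEMMA 2.2.** *Let $\ell\in\{1,2\}$ and $\delta>0$. Take finitely many points $p_j\in\mathbf R^\ell$ and complex numbers $\alpha_j\ll1$. Let $P$ be the number of pairs $(j,j')$, including those with $j=j'$, such that $\|p_j-p_{j'}\|_\infty\le\delta$. Then for every translate $K$ of $[-1/\delta,1/\delta]^\ell$,*
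$$\int_K\Big|\sum_j\alpha_je^{i\xi\cdot p_j}\Big|^2d\xi\ll\delta^{-\ell}P.$$

*Proof.* Translating $K$ only changes the arguments of the $\alpha_j$, so let $K$ be centred at $0$. The Fejér kernel
$$W(\xi)=\prod_{n=1}^{\ell}\left(\frac{\sin(\delta\xi_n/2)}{\delta\xi_n/2}\right)^2$$
is nonnegative, and $W\gg1$ on $K$. Insert $W$, extend the integral to $\mathbf R^\ell$ and expand the square. The bound follows from
$$\int_{\mathbf R^\ell} W(\xi)e^{i\xi\cdot x}d\xi=\Big(\frac{2\pi}\delta\Big)^\ell\prod_{n=1}^\ell\max\Big(1-\frac{|x_n|}\delta,0\Big).\qquad∎$$

## 3. Estimates on the number of close pairs

We first count pairs of matrices with given traces. Then we sum over the traces and deduce two bounds for exponential sums.

**3.1. Pairs with given traces.** Let $C$ be a large constant depending only on $\Omega$. We call $\gamma\in\Gamma$ *admissible* if $t\ge3$, $c\ge R/C$, and all entries of $\gamma$ are at most $CR$ in absolute value.

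Besides the divisor bound $\tau(l)\ll l^\epsilon$, we use two elementary facts. The first is
$$\sum_{1\le n\le M}\gcd(n,l)\le\sum_{g\mid l}g\cdot\frac Mg=M\tau(l)\qquad(l\ge1).\tag{3.1}$$
The second is that the number $\lambda(D,c)$ of solutions of $x^2\equiv D\pmod c$ satisfies
$$\lambda(D,c)\ll c^\epsilon\gcd(c,D)^{1/2}.\tag{3.2}$$
To see this, work modulo a prime power $p^e$. If $p^e\mid D$, there are $p^{\lfloor e/2\rfloor}$ solutions. Otherwise a solution requires $p^{2k}\,\|\,D$ with $2k<e$. Then $x/p^k$ lies in one of at most four classes modulo $p^{e-2k}$, so there are at most $4p^k$ solutions.

**LEMMA 3.1.** *Let $R^{1/2}\le\delta\le R$. Let $P(t,t')$ be the number of pairs of admissible elements $\gamma,\gamma'$ with given values of $t,t'$ such that $c=c'$ and $|m-m'|\le\delta$. Then*
$$P(t,t)\ll R^{1+\epsilon},\qquad\qquad P(t,t')\ll R^\epsilon\delta\quad\text{if }t\ne t'.$$

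*Proof.* We may assume $3\le t,t'\ll R$. A triple $(c,m,t)$ belongs to at most two elements of $\Gamma$. Since $m\ll R\ll c$, it is enough to count $m$ and $m'$ modulo $c$. They satisfy
$$m^2\equiv D,\qquad m'^2\equiv D'\pmod c.$$
In particular $P(t,t)\ll\sum_{c\le CR}\lambda(D,c)^2\ll R^{1+\epsilon}$, by (3.2) and (3.1).

Now let $t\ne t'$, and fix the integer $n=m'-m$. Subtracting the two congruences gives
$$2nm\equiv D'-D-n^2\pmod c.\tag{3.3}$$
Squaring, we see that $c$ divides
$$(D'-D-n^2)^2-4n^2D.$$
This integer is $O(R^4)$. It is nonzero for $n=0$ because $D\ne D'$, and for $n\ne0$ because $D=t^2-4$ is not a square. So each $n$ allows only $O(R^\epsilon)$ values of $c$.

It remains to count $m$ when $n$ and $c$ are given. If $n=0$, then (3.2) leaves $\ll R^{1/2+\epsilon}\le R^\epsilon\delta$ classes. If $n\ne0$, then (3.3) has at most $g=\gcd(2n,c)$ solutions. It has none unless $g$ divides $D'-D-n^2$. In that case $g$ divides both $2n$ and $2(D'-D)$, so $g\le2\gcd(n,D'-D)$. By (3.1), the sum of these bounds over $0<|n|\le\delta$ is $O(R^\epsilon\delta)$. ∎

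**3.2. Summation over the traces.** Let $S>0$ run over the $O(\log R)$ numbers with $S^2\in\{H,2H,4H,\dots\}$ and $S\le R$. Let $\mathcal T_S$ be the set of integers $t\ge3$ such that
$$-H\le R^2-D\le2H\quad\text{if }S^2=H,\qquad\qquad S^2<R^2-D\le2S^2\quad\text{if }S^2>H.$$
These sets partition the integers $t\ge3$ with $D\le R^2+H$. For $t\in\mathcal T_S$ and $V\in I$ we have
$$s\le2S,\qquad\text{and also}\qquad s\ge S/2\quad\text{if }S^2>H.\tag{3.4}$$
From now on we take
$$\delta=H/S,$$
so that $R^{1/2}\le\delta\le R^{3/4}$. This is the scale on which the centres $m\pm is$ move as $V$ runs over $I$.

**LEMMA 3.2.** *Let $\mathcal A$ be any set of admissible elements with $t\in\mathcal T_S$, and let $\mathcal A_c$ consist of its elements with lower left entry $c$. For $V\in I$, complex numbers $\alpha_\gamma\ll1$ and either choice of sign,*
$$\sum_c\int_{-1/\delta}^{1/\delta}\Big|\sum_{\gamma\in\mathcal A_c}\alpha_\gamma e^{i\xi_1m}\Big|^2d\xi_1\ll R^{\epsilon-2}S^4,\tag{3.5}$$
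$$\sum_c\int_{\mathbf R^2}\Big|\sum_{\gamma\in\mathcal A_c}\alpha_\gamma e^{i(\xi_1m\pm\xi_2s)}\Big|^2\min\big(\delta,|\xi|^{-1}\big)^3d\xi\ll R^{5/2+\epsilon}.\tag{3.6}$$

*Proof.* Every $t\in\mathcal T_S$ satisfies $t^2-R^2\ll S^2$, hence $t-R\ll S^2/R$. Therefore
$$|\mathcal T_S|\ll\frac{S^2}R,\qquad\sum_{t\in\mathcal T_S}\frac1t\ll\frac{S^2}{R^2}\log R.$$
For the second bound, use $t\gg R$ if $S\le R/2$, and the whole harmonic sum otherwise.

By Lemmas 2.2 and 3.1, the left side of (3.5) is
$$\ll R^\epsilon\delta^{-1}\big(R\,|\mathcal T_S|+\delta\,|\mathcal T_S|^2\big)\ll R^\epsilon\Big(\frac{S^3}H+\frac{S^4}{R^2}\Big).$$
This gives (3.5), since $SH\ge R^2$.

For (3.6) we count the pairs in $\mathcal A$ with $c=c'$, $|m-m'|\le\delta$ and $|s-s'|\le\delta$. Such a pair has $|t^2-t'^2|\le4H$. This is clear if $S^2=H$, and otherwise $|t^2-t'^2|=|s^2-s'^2|\le4S\delta$. So a given $t$ allows at most $8H/t$ values $t'\ne t$. By Lemma 3.1, the number of pairs is
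$$\ll R^\epsilon\sum_{t\in\mathcal T_S}\Big(R+\frac{\delta H}t\Big)\ll R^\epsilon\Big(S^2+\frac{H^2S}{R^2}\Big)\ll R^{1+\epsilon}S.$$
Tile $\mathbf R^2$ by translates of $[-1/\delta,1/\delta]^2$. The suprema of $\min(\delta,|\xi|^{-1})^3$ on the tiles have sum $\ll\delta^3\sum_{n\in\mathbf Z^2}(1+|n|)^{-3}\ll\delta^3$. Applying Lemma 2.2 on each tile, we find that the left side of (3.6) is
$$\ll\delta^3\cdot\delta^{-2}R^{1+\epsilon}S=R^{1+\epsilon}H=R^{5/2+\epsilon}.\qquad∎$$

## 4. First steps of the proof of Theorem 1.1

In this section we remove the main term and pass to the Fourier side.

**4.1. A spectral estimate.** For a continuous, compactly supported function $k$ on $[0,\infty)$, the Selberg transform ([I], (1.62)) is the even entire function
$$h(r)=2\int_{-\infty}^\infty e^{ir\zeta}\int_0^\infty k\big(\sinh^2(\zeta/2)+p\big)\frac{dp}{\sqrt p}\,d\zeta.$$
It satisfies $h(i/2)=4\pi\int_0^\infty k(u)\,du$. If $h(r)\ll_k(1+|r|)^{-5/2}$ for $|\mathrm{Im}\,r|\le1$, the pre-trace formula ([I], Theorem 7.4) gives
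$$\sum_{\gamma\in\Gamma}k(u(\gamma z,z))=\frac3\pi h\Big(\frac i2\Big)+\sum_{j\ge1}h(r_j)|u_j(z)|^2+\frac1{4\pi}\int_{-\infty}^\infty h(r)\big|E(z,\tfrac12+ir)\big|^2dr.\tag{4.1}$$
Here $E$ is the Eisenstein series, and the $u_j$ form an orthonormal basis of Maass cusp forms with eigenvalues $\frac14+r_j^2$. For $PSL_2(\mathbf Z)$ all the $r_j$ are real. The local Weyl bound ([I], Proposition 7.2) states that
$$\sum_{|r_j|\le T}|u_j(z)|^2+\int_{-T}^T\big|E(z,\tfrac12+ir)\big|^2dr\ll T^2\qquad(z\in\Omega,\ T\ge1).\tag{4.2}$$
The next lemma is the usual smoothed form of Selberg's estimate.

**LEMMA 4.1.** *Uniformly for $z\in\Omega$,*
$$\frac1{2H}\int_{-H}^HN(z,X+v)\,dv=3X+O\big(X^{5/8}\log X\big).$$

*Proof.* The mean in question is the left side of (4.1) for $k(u)=\frac1{2H}\int_{-H}^H\mathbf 1_{4u+2\le X+v}\,dv$. For this kernel $\frac3\pi h(i/2)=3(X-2)$.

For $Y=2\cosh\theta\asymp X$ with $\theta>0$, and for $\nu\in\{\frac12,\frac32\}$, put
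$$L_\nu(Y,r)=\int_{-\theta}^\theta(Y-2\cosh\zeta)^\nu e^{ir\zeta}d\zeta.$$
The definition of $h$ gives
$$h(r)=\frac1H\int_{-H}^HL_{1/2}(X+v,r)\,dv=\frac2{3H}\Big(L_{3/2}(X+H,r)-L_{3/2}(X-H,r)\Big).$$
On the rectangle with vertices $\pm\theta$ and $\pm\theta+i$, the function $Y-2\cosh\zeta$ has positive real part except at $\pm\theta$. It is $O(X\,\mathrm{Im}\,\zeta)$ on the vertical sides and $O(X)$ on the top. Moving the path of integration to these three sides, we get for $r\ge0$
$$L_\nu(Y,r)\ll X^\nu\Big(\int_0^1y^\nu e^{-ry}dy+\theta e^{-r}\Big)\ll X^\nu(1+|r|)^{-\nu-1}\log X.$$
For $\mathrm{Re}\,r\ge0$ and $|\mathrm{Im}\,r|\le1$ the last bound holds with an extra factor $e^\theta$, so (4.1) is applicable.

Now use both expressions for $h$, together with (4.2) and $H\asymp X^{3/4}$. The real spectral parameters with $T\le1+|r|<2T$ contribute
$$\ll\min\big(X^{1/2}T^{1/2},\,X^{3/4}T^{-1/2}\big)\log X$$
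to (4.1). The sum of these bounds over $T=1,2,4,\dots$ is $O(X^{5/8}\log X)$. ∎

**4.2. Reduction to admissible elements.** For $0\le v\le H$ and a quantity $\phi_V$ depending on $V\in I$, write
$$\nabla\phi_V=\phi_{R^2+v}-2\phi_{R^2}+\phi_{R^2-v}.$$
Put $f_\gamma=\nabla\chi_{\gamma,V}$, so that $|f_\gamma|\le1$. Since $N(z,V+2)=\sum_\gamma\chi_{\gamma,V}(z)$, we have
$$\frac1{2H}\int_{-H}^HN(z,X+v)\,dv-N(z,X)=\frac1{2H}\int_0^H\sum_{\gamma\in\Gamma}f_\gamma(z)\,dv.$$
By Lemma 4.1 and Minkowski's inequality, Theorem 1.1 will follow once we show, uniformly in $v$, that
$$\int_\Omega\Big|\sum_{\gamma\in\Gamma}f_\gamma(z)\Big|^2d\mu_z\ll R^{5/2+\epsilon}.\tag{4.3}$$

The function $f_\gamma$ vanishes on $\Omega$ unless $4u(\gamma z_0,z_0)\in I$ for some $z_0\in\Omega$, so we keep only such $\gamma$. Their entries are $O(R)$, because
$$a^2+b^2+c^2+d^2=2\cosh\rho(\gamma i,i),\qquad\rho(\gamma i,i)\le\rho(\gamma z_0,z_0)+2\rho(z_0,i).$$

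If $|a+d|\le2$, there are $O(R)$ choices of $(a,d)$. The equation $bc=ad-1$ then leaves $O(R^\epsilon)$ choices of $(b,c)$, except when $a=d=\pm1$, where it leaves $O(R)$. These elements contribute $O(R^{1+\epsilon})$ to the sum over $\gamma$ in (4.3), and we discard them.

For any remaining $\gamma$, (2.1) gives $|Q_\gamma(z_0,1)|\gg R$. Since
$$Q_\gamma(z_0,1)=(z_0^2-z_0)\,Q_\gamma(1,0)+(1-z_0)\,Q_\gamma(0,1)+z_0\,Q_\gamma(1,1),$$
we have $|Q_\gamma(p,q)|\gg R$ for one of the vectors $(p,q)=(1,0),(0,1),(1,1)$. For each of these vectors fix $\sigma\in SL_2(\mathbf Z)$ having it as first column. The lower left entry of $\sigma^{-1}\gamma\sigma$ is $Q_\gamma(p,q)$. So one of the three conjugates $\sigma^{-1}\gamma\sigma$ is admissible, provided that $C$ is large enough. By (2.2) it has $D\le R^2+H$, so $t$ lies in some $\mathcal T_S$.

We have $f_\gamma(z)=f_{\sigma^{-1}\gamma\sigma}(\sigma^{-1}z)$. Assign one suitable $\sigma$ to each $\gamma$, and sort the elements by $\sigma$ and $S$. What is left of the sum in (4.3) then splits into $O(\log R)$ sums of the form $\sum_{\gamma\in\mathcal A}f_\gamma(\sigma^{-1}z)$, with $\mathcal A$ as in Lemma 3.2.

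**4.3. Reduction to a square integral on the plane.** Fix one of these sums, and put
$$F_c=\sum_{\gamma\in\mathcal A_c}\nabla G_{\gamma,V}.$$
Only $c\asymp R$ occur, and $d\mu_z\ll dx\,dy$ on $\sigma^{-1}\Omega$. Lemma 2.1, the Cauchy–Schwarz inequality in $c$ and Plancherel's theorem give
$$\int_{\sigma^{-1}\Omega}\Big|\sum_{\gamma\in\mathcal A}f_\gamma(z)\Big|^2d\mu_z\ll R\sum_c\int_{\mathbf C}|F_c(2cz)|^2dx\,dy\ll\frac1R\sum_c\int_{\mathbf R^2}|\widehat F_c(\xi)|^2d\xi.$$
Thus (4.3) is a consequence of the bound
$$\sum_c\int_{\mathbf R^2}|\widehat F_c(\xi)|^2d\xi\ll R^{7/2+\epsilon}.\tag{4.4}$$

## 5. Conclusion

We prove (4.4) by splitting $\widehat F_c$ into terms to which Lemma 3.2 applies.

**5.1. Two kinds of terms.** For a function $\psi(t,\xi)$ on $\mathcal T_S\times\mathbf R^2$ define a seminorm by
$$\|\psi\|^2=\sum_c\int_{\mathbf R^2}\Big|\sum_{\gamma\in\mathcal A_c}\psi(t,\xi)e^{i\xi_1m}\Big|^2d\xi.$$
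By (2.3), the bound (4.4) says that $\|\nabla\phi_V\|^2\ll R^{7/2+\epsilon}$ for
$$\phi_V(t,\xi)=B_V(\xi)\sin(\xi_2s).$$

**LEMMA 5.1.** *Uniformly for $V\in I$, we have $\|\psi\|^2\ll R^{7/2+\epsilon}$ for functions $\psi$ of either of the following kinds.*

*(A) $\psi=\alpha(t)\,\beta(\xi)\,e^{\pm i\xi_2s}$, where $\alpha(t)\ll1$ and $\beta(\xi)\ll R^{1/2}\min(\delta,|\xi|^{-1})^{3/2}$.*

*(B) $\psi=\alpha(t,\xi_2)\,H^2S^{-3}\,\xi_2B_V(\xi)\,\mathbf 1_{|\xi|\le1/\delta}$, where $\alpha(t,\xi_2)\ll1$.*

*Proof.* Case (A) follows at once from (3.6). In case (B), use (2.5) and then apply (3.5) for each fixed $\xi_2$. This gives
$$\|\psi\|^2\ll\frac{H^4}{S^6}\cdot R^{\epsilon-2}S^4\int_{-1}^1\frac{R^2\,d\xi_2}{1+R|\xi_2|}\ll R^{\epsilon-1}\frac{H^4}{S^2}\le R^{\epsilon-1}H^3=R^{7/2+\epsilon}.\qquad∎$$

**5.2. High frequencies.** Restricted to $|\xi|>1/\delta$, each $\phi_V$ is a sum of two functions of kind (A), by (2.4) with $j=0$. So this part of $\nabla\phi_V$ satisfies the required bound.

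**5.3. Low frequencies.** Now restrict all functions to $|\xi|\le1/\delta$.

If $S^2=H$, then $H^2S^{-3}=S$. Each $\phi_V$ is then of kind (B), with $\alpha=\sin(\xi_2s)/(\xi_2S)$, which is bounded by (3.4).

If $S^2>H$, then $s\asymp S$ throughout $I$, and $\phi_V$ is smooth in $V$. We have
$$\nabla\phi_V=\int_{R^2-v}^{R^2+v}\big(v-|V-R^2|\big)\,\partial_V^2\phi_V\,dV,$$
and the weight has integral $v^2\le H^2$. By Minkowski's inequality it is enough to bound $\|H^2\partial_V^2\phi_V\|$ uniformly for $V\in I$. Since $\partial_Vs=1/(2s)$,
$$\partial_V^2\phi_V=(\partial_V^2B_V)\sin(\xi_2s)+(\partial_VB_V)\frac{\xi_2}{s}\cos(\xi_2s)-B_V\frac{\xi_2^2}{4s^2}\sin(\xi_2s)-B_V\frac{\xi_2}{4s^3}\cos(\xi_2s).$$
Multiply this by $H^2$. The last term becomes a function of kind (B), with $\alpha=-\frac14(S/s)^3\cos(\xi_2s)$. Number the first three terms by $j=0,1,2$. The $j$th is a linear combination, with absolute constants as coefficients, of the two functions $\alpha(t)\beta(\xi)e^{\pm i\xi_2s}$, where $\alpha(t)=(S/s)^j\ll1$ and
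$$\beta(\xi)=H^2\Big(\frac{\xi_2}S\Big)^j\partial_V^{2-j}B_V(\xi)\ll H^2R^{1/2}|\xi|^{-3/2}\Big(\frac{|\xi|}S\Big)^2=R^{1/2}\delta^2|\xi|^{1/2}\le R^{1/2}\delta^{3/2}.$$
Here we used (2.4) and $S\le R$. These functions are of kind (A).

Lemma 5.1 therefore covers every term. This establishes (4.4), hence (4.3) and Theorem 1.1. ∎
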